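# Finite axiomatizability of the predicate logics of finite Kripke frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modal predicate logic of a finite Kripke frame with expanding domains is always recursively axiomatizable. We determine when it is finitely axiomatizable. Either the logic is axiomatized by the propositional logic of the frame and one explicit one-variable formula, or it has no axiomatization with a bound on the number of variables in an atom. It is decidable, given the frame, which alternative holds. The same is true of the superintuitionistic predicate logics of finite posets, with Casari's formula as the extra axiom, and a poset falls on the same side in both languages. The second alternative occurs already for a tree with four points. For finite trees, the criterion is an inequality between branching numbers. Our tools are categories that record how the visible part of a frame grows as new individuals appear, and a coding of individuals by tuples that conceals this growth from formulas of bounded width.

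## 1 Introduction

Finite frames bring non-classical predicate logic close to classical logic. Shkatov [Shk26] has made this precise for decision problems: validity on a finite frame translates into classical validity, and the standard decidable fragments keep their complexity. The translation also shows that the whole logic of the frame is recursively axiomatizable. This is special to single frames. By a theorem of Skvortsov [Skv05], the superintuitionistic predicate logic of a class of finite posets is recursively axiomatizable only if it is the logic of one finite poset.

A translation does not supply axioms, however. This paper asks whether the logic of a finite frame has finitely many axioms, and what they are. In propositional logic it always does [CZ97]. For finite posets with constant domains, it suffices to add the constant domain axiom to the propositional logic [Shi93]. With expanding domains, the propositional axioms of bounded depth already give Kripke incomplete logics [Ono73]; Yokota [Yok89] axiomatized the frames of bounded depth.

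The closest earlier work is [Skv04], which establishes finite axiomatizability for a family of finite trees, called there levelwise uniform (see Remark 8.1). We know of no earlier general criterion, and of no published example of a finite frame whose logic is not finitely axiomatizable. We settle the question for all finite frames, in languages without equality.

**Main result.** Write $\mathbf{ML}F$ for the modal predicate logic of a frame $F$ with expanding domains, and $\mathbf{IL}F$ for the superintuitionistic predicate logic of a poset $F$. The logics $\mathbf{ML}_0F$ and $\mathbf{IL}_0F$, defined in Section 2, add one formula with one quantified argument to the propositional logic of $F$. The *width* of a formula is the largest number of distinct variables in one of its atoms. Virtual frames are combinatorial objects defined in Section 3.

**Theorem 1.1 (Dichotomy).** *There is a computable function $\nu$ such that the following are equivalent for every finite Kripke frame $F=\langle W,R\rangle$:*

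1. *$\mathbf{ML}F$ is finitely axiomatizable;*
2. *$\mathbf{ML}F$ is axiomatizable by formulas of bounded width;*
3. *$\mathbf{ML}F=\mathbf{ML}_0F$;*
4. *every virtual frame over $F$ is realizable on $F$;*
5. *every virtual frame over $F$ with at most $\nu(|W|)$ arrows is realizable on $F$.*

*If $F$ is a poset, they are also equivalent to each of the statements* (1′), (2′), (3′) *obtained from* (1), (2), (3) *by writing $\mathbf{IL}$ for $\mathbf{ML}$.*

Condition (5) is a finite check, so finite axiomatizability is decidable. When (3) fails, (2) shows that neither the monadic fragment nor any $k$-variable fragment axiomatizes the logic.

For a point $x$ of a finite poset, let $d(x)$ be its *depth*, the size of a longest chain starting at $x$. Let $n_i(x)$ be the number of immediate successors of $x$ of depth at least $i$.

**Theorem 1.2 (Trees).** *The modal, or superintuitionistic, predicate logic of a finite tree is finitely axiomatizable if, and only if, all its points $x,y$ and all $i\geqslant1$ satisfy*
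$$i<d(x)\leqslant d(y)\ \Longrightarrow\ n_i(y)\leqslant n_i(x).\tag{T}$$

**Table 1.** Finite axiomatizability for some finite posets, in either language.

| Poset | Finitely axiomatizable | Reference |
|---|---|---|
| chains and full $m$-ary trees | yes | Theorem 1.2 |
| the tree $r<a<a'$, $r<b$ | no | Theorem 1.2 |
| the poset $r<a,b<c,d<z$ | no | Lemma 6.1 |
| the Boolean lattice with eight elements | no | Lemma 6.1 |

**Example 1.3.** The four-point tree of Table 1 shows the negative phenomenon in its simplest form. Its proper cones are chains, so it validates
$$p\vee\bigl(p\to\forall\bar x\,(\neg P(\bar x)\vee\neg\neg P(\bar x))\bigr)$$
for $P$ of any arity $n\geqslant2$.

Consider a model over the tree $0<1<2,2'$, with domain $\{*\}$ at $0$ and $\{*\}\cup\omega$ elsewhere. Let $p$ hold from $1$ on. Let $P$ be empty at $0$ and $1$, and let it be given at $2$ and $2'$ by two different copies of the random $n$-uniform hypergraph on $\omega$. The displayed formula fails at $0$.

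Yet all substitution instances of the valid formulas of width less than $n$ are true in this model. Indeed, the cone at $1$ is a p-morphic image of the four-point tree. From $0$, where $*$ is the only parameter, such an instance sees a three-element chain, since fewer than $n$ individuals cannot tell $2$ from $2'$. That chain is a p-morphic image of the tree as well.

**Contributions.** The proof has three parts.

- *A completeness theorem.* The theories consistent with $\mathbf{ML}_0F$ form a virtual frame, and a realization of it gives a Kripke model over $F$. Virtual frames are a variant of Ghilardi's use of categories as frames [Ghi91].
- *Concealment.* Any finite unrealizable virtual frame can be hidden from all formulas of bounded width. The coding is suggested by threshold secret sharing [Sha79] and by the extension axioms for random hypergraphs.
- *A finite test.* A connectedness condition on $F$, related to acyclicity of database schemes [BFMY83], reduces arbitrary virtual frames to small ones.

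Section 2 fixes notation and Section 3 introduces virtual frames. Sections 4, 5 and 6 prove (4)⇒(3), (2)⇒(5) and (5)⇒(4), respectively. The implications (3)⇒(1)⇒(2) and (3′)⇒(1′)⇒(2′) are immediate from Proposition 2.1. Section 7 proves (3)⇒(3′) and (2′)⇒(5), and Section 8 treats trees. Section 9 lists open problems.

## 2 Preliminaries

### 2.1 Syntax and semantics

*Modal formulas* are built from predicate letters of all arities using $\bot,\to,\Box,\exists$. *Intuitionistic formulas* use $\bot,\wedge,\vee,\to,\exists,\forall$. There is no equality.

A *model* over a frame $\langle W,R\rangle$ has non-empty domains $D_w$, with $D_w\subseteq D_v$ whenever $wRv$. Quantifiers at $w$ range over $D_w$. A formula is *true in* the model if it holds at every $w$ under all assignments in $D_w$. An *intuitionistic model* is a model over a poset whose atoms persist upwards; we write $\Vdash$ for its forcing relation.

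Logics contain $\mathbf{QK}$, or the intuitionistic predicate logic $\mathbf{QH}$. They are closed under Modus Ponens, Generalisation, substitution of formulas with parameters for predicate letters and, in the modal case, Necessitation. We use three standard facts [GSS09].

- For a model $M$, the set $\operatorname{Log}M$ of modal formulas all of whose substitution instances are true in $M$ is a logic.
- Every superintuitionistic logic is the set of formulas true in some intuitionistic model.
- The Gödel translation $T$ preserves width. In an intuitionistic model, $A$ is forced exactly where $T(A)$ holds, and $A\in\mathbf{IL}F$ iff $T(A)\in\mathbf{ML}F$. If $M$ is a model over a poset, then $\{A:T(A)\in\operatorname{Log}M\}$ is a superintuitionistic logic.

The *cone* $F_w$ is the subframe on $R^*(w)$, where $R^*$ is the reflexive transitive closure of $R$. A *root* is a world whose cone is the whole frame. *Clusters* are the classes of mutually $R^*$-reachable worlds; they form a poset. A *p-morphism* is a map $g$, not necessarily onto, with $g(R(w))=R(g(w))$ for all $w$.

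Fix a finite frame $F=\langle W,R\rangle$. Let $\mathcal K(F)$ be the class of p-morphic images of cones of $F$. Its members validate $\mathbf{ML}F$, have at most $|W|$ worlds, and are posets if $F$ is.

Put $\Box^*\varphi:=\bigwedge_{i\leqslant|W|}\Box^i\varphi$ and $\Diamond^*\varphi:=\neg\Box^*\neg\varphi$. On frames from $\mathcal K(F)$, these are the modalities of $R^*$. Let $\Lambda F$ and $\Lambda^{\mathrm i}F$ be the propositional parts of $\mathbf{ML}F$ and $\mathbf{IL}F$. Define
$$\begin{aligned}
\mathit{Fin}&:=p\to\Diamond^*\Bigl(p\wedge\Box^*\bigl(p\to\forall x\,(Q(x)\to\Box^*(p\to\Diamond^*Q(x)))\bigr)\Bigr),\\
\mathit{Cas}&:=\forall x\,\bigl((P(x)\to\forall yP(y))\to\forall yP(y)\bigr)\to\forall yP(y),\\
\mathbf{ML}_0F&:=\mathbf{QK}+\Lambda F+\mathit{Fin},\qquad \mathbf{IL}_0F:=\mathbf{QH}+\Lambda^{\mathrm i}F+\mathit{Cas}.
\end{aligned}$$
The formula $\mathit{Fin}$ is valid on $F$: among the reachable worlds satisfying $p$, take one whose cluster is maximal. Casari's formula $\mathit{Cas}$ is valid on finite posets: consider a maximal world refuting $\forall yP(y)$. Thus $\mathbf{ML}_0F\subseteq\mathbf{ML}F$ and $\mathbf{IL}_0F\subseteq\mathbf{IL}F$.

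### 2.2 Known results

The first proposition collects standard facts on tabular logics, which rest on Jónsson's lemma.

**Proposition 2.1** ([Jón67], [CZ97]). *The logics $\Lambda F$ and $\Lambda^{\mathrm i}F$ are finitely axiomatizable. Suppose that all instances of $\Lambda F$ are true in a rooted propositional model, with any set of letters. Then identifying the worlds that satisfy the same formulas is a p-morphism onto a frame from $\mathcal K(F)$, and every subset of that frame is defined by a formula. The same holds for $\Lambda^{\mathrm i}F$ and intuitionistic models, with up-sets in place of subsets.*

**Proposition 2.2** ([Hod93, Section 10.4]). *Let $\lambda$ be an uncountable strong limit cardinal. Every countable first-order theory with infinite models has a special model of cardinality $\lambda$. Such a model is $\operatorname{cf}\lambda$-saturated. It remains special after naming fewer than $\operatorname{cf}\lambda$ elements, adding definable relations, or taking a reduct. Elementarily equivalent special structures of cardinality $\lambda$ are isomorphic.*

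**Proposition 2.3** ([BFMY83]). *Let $\mathcal S$ be a finite family of finite sets. Call two elements adjacent if they lie in a common member of $\mathcal S$. Suppose that this graph has no chordless cycle of length at least $4$, and that each of its cliques lies in a member of $\mathcal S$. Then $\mathcal S$ can be listed as $S_1,\dots,S_m$ so that, for every $i>1$, there is $j<i$ with $S_i\cap(S_1\cup\dots\cup S_{i-1})\subseteq S_j$.*

## 3 Virtual frames

From a world of a model, one can distinguish later worlds only by formulas whose parameters already exist. Further distinctions may become visible later. A virtual frame records the frame visible at each stage and the way these frames fit together.

A *virtual frame* $V$ consists of the following data:

- a small category with finitely many objects, in which every endomorphism is invertible and no two distinct objects have arrows in both directions;
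- for each object $u$, a finite rooted frame $G_u$, whose set of roots we denote by $B_u$;
- for each arrow $f\colon u\to v$, a p-morphism $f^*\colon G_v\to G_u$, with $\mathrm{id}^*=\mathrm{id}$ and $(gf)^*=f^*g^*$.

We require two conditions.

**(V1)** Every point of $G_u$ is $f^*(y)$ for some $f\colon u\to v$ and $y\in B_v$.

**(V2)** Suppose $f^*(y)=g^*(z)$, where $f\colon u\to v$, $g\colon u\to v'$, $y\in B_v$ and $z\in B_{v'}$. Then $v=v'$, and some automorphism $\alpha$ of $v$ satisfies $g=\alpha f$ and $y=\alpha^*(z)$.

We write $u<v$ if $u\ne v$ and there is an arrow $u\to v$. We say that $V$ is *finite* if it has finitely many arrows, and *over $F$* if every $G_u$ is in $\mathcal K(F)$.

A *realization* on a frame $E$ assigns to each world $w$ an object $u_w$ and a point $b_w\in B_{u_w}$, and to each pair $wR^*w'$ an arrow $f_{ww'}\colon u_w\to u_{w'}$. We require that $f_{ww}=\mathrm{id}$, that $f_{w'w''}f_{ww'}=f_{ww''}$, and that
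$$\pi_w(w'):=f_{ww'}^*(b_{w'})$$
is a p-morphism $E_w\to G_{u_w}$ for every $w$. It is onto, since $\pi_w(w)=b_w$ is a root.

An object $u$ is *realizable on $F$* if some cone $F_w$ carries a realization with $u_w=u$. The virtual frame is *realizable on $F$* if all its objects are.

**Example 3.1.** Take a finite category as above whose only endomorphisms are identities. Let $G_u$ be the set of arrows out of $u$, ordered by $f\leqslant gf$, and put $f^*(g):=gf$. This is a virtual frame. The category $0\to1\rightrightarrows2$, with equal composites, underlies Example 1.3: here $G_0$ is a chain and $G_1$ is a fork.

Realizations produce expanding domains. Suppose that we are given a functor $u\mapsto X_u$ into non-empty sets, and a realization on $E$. Put
$$D_w:=\{(t,a):tR^*w,\ a\in X_{u_t}\},\qquad |(t,a)|_w:=f_{tw}(a).\tag{3.1}$$
These domains expand along $R$. The *value* map $|\cdot|_w$ sends $D_w$ onto $X_{u_w}$, and $|a|_{w'}=f_{ww'}(|a|_w)$ for $a\in D_w$ and $wR^*w'$.

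## 4 Completeness of the basic axioms

For a set $X$ of new constants, an *$X$-theory* is a maximal $\mathbf{ML}_0F$-consistent set of sentences with constants from $X$. These theories form a frame under the canonical relation: $xRy$ iff $\Box\varphi\in x$ always implies $\varphi\in y$.

Let $G(x)$ be the cone of $x$. By Proposition 2.1, with the sentences as letters, $G(x)\in\mathcal K(F)$. Moreover, each $y\in G(x)$ has a *name* $\chi_y$, a sentence belonging to $y$ and to no other member of $G(x)$. Hence
$$\varphi\in y\iff\Diamond^*(\varphi\wedge\chi_y)\in x.\tag{4.1}$$

A map $f\colon X\to Y$ induces a homomorphism of Lindenbaum algebras. Its dual,
$$f^*(y):=\{\varphi(\bar a):\varphi(f\bar a)\in y\},$$
is a p-morphism from $Y$-theories to $X$-theories. In particular, the map sending $y$ to its constant-free part $y^\circ$ is a p-morphism. A theory is *Henkin* if each existential sentence in it has a witness among its constants.

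Fix a $\varnothing$-theory $\Gamma$. For each cluster $u$ of $G(\Gamma)$, let $p_u$ be a sentence defining $u$ in $G(\Gamma)$.

**Lemma 4.1.** *For every formula $\varphi(\bar x)$, every theory in $u$ contains $\forall\bar x\,S_\varphi$, where*
$$S_\varphi:=\varphi\to\Box^*(p_u\to\Diamond^*\varphi).$$

**Proof.** We use induction on the length of $\bar x$. For sentences, the claim holds because the members of $u$ are mutually reachable.

Given $\varphi(\bar z,x)$, put $\theta(\bar z):=\Box^*(p_u\to\forall x\,S_\varphi)$, and argue inside a theory from $u$. This theory contains $p_u$. By $\mathit{Fin}$, it contains $\forall\bar z\,\Diamond^*(p_u\wedge\theta)$. By the induction hypothesis, it contains $\forall\bar z\,(\neg\theta\to\Box^*(p_u\to\Diamond^*\neg\theta))$. Since $\theta\to\Box^*\theta$ is provable, these two sentences give $\forall\bar z\,\theta$. This implies $\forall\bar z\,\forall x\,S_\varphi$. ∎

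**Lemma 4.2.** *Let $x,y$ be $X$-theories with $xR^*y$ and $x^\circ,y^\circ\in u$. Then $yR^*x$. If $x$ is Henkin, so is $y$.*

**Proof.** By Lemma 4.1, $S_{\chi_x}\in x$. Hence $\Diamond^*\chi_x\in y$, and so $yR^*x$.

Let $\exists z\,\varphi\in y$, and put $\psi:=\varphi\wedge\chi_y$. By Lemma 4.1, $y$ contains $\exists z\,\Box^*(p_u\to\Diamond^*\psi)$, and hence $\Box^*\exists z\,(p_u\to\Diamond^*\psi)$. As $yR^*x$, we obtain $\exists z\,\Diamond^*\psi\in x$. By (4.1), a witness for this sentence in $x$ is a witness for $\exists z\,\varphi$ in $y$. ∎

We next pass to classical structures. A Henkin $Y$-theory $y$ determines a structure $(Y,y)$ with a relation $\{\bar a:\varphi(\bar a)\in y\}$ for every constant-free modal formula $\varphi(\bar x)$. Call $y$ *ample* if it is Henkin and every non-empty set $\{a:\varphi(a,\bar b)\in y\}$ is infinite.

The structures given by ample theories form an elementary class. This class eliminates quantifiers in first-order logic with equality, since $\exists z\,(\varphi\wedge\bigwedge_i z\ne x_i)$ is equivalent in it to $\exists z\,\varphi$. Consequently:

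> (∗) If $y$ is ample and $f\colon X\to Y$ is injective, then $f^*(y)$ determines the complete theory of $(Y,y,f(a))_{a\in X}$.

Every $X$-theory is $f^*(y)$ for some ample $y$ and injective $f$. To see this, extend it to a Henkin theory and replace each constant by infinitely many copies.

Choose a theory $T_u$ in each cluster $u$, taking $\Gamma$ in its own cluster. Choose uncountable strong limit cardinals $\lambda_u$ with $\operatorname{cf}\lambda_v>\lambda_u$ whenever $v$ lies strictly above $u$. Let $(Y_u,\Gamma_u)$ be a special structure of cardinality $\lambda_u$, with $\Gamma_u$ ample and $\Gamma_u^\circ=T_u$.

Put $G_u:=G(\Gamma_u)$. By Lemma 4.2, $B_u=\{y\in G_u:y^\circ\in u\}$, and every $y\in B_u$ is Henkin. By (4.1), $(Y_u,y)$ is definable in $(Y_u,\Gamma_u)$ with finitely many parameters. Hence $y$ is ample and $(Y_u,y)$ is special.

Define an *arrow* $u\to v$ to be an injection $f\colon Y_u\to Y_v$ with $f^*(\Gamma_v)\in G_u$. If $u=v$, we require $f$ to be a bijection.

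**Lemma 4.3.** *These data form a virtual frame over $F$.*

**Proof.** If $f\colon u\to v$ is an arrow, then $f^*$ maps $G_v$ into $G_u$, so arrows compose. Also, $T_v$ is reachable from $T_u$, so distinct objects do not have arrows in both directions. If $\alpha\colon u\to u$ is an arrow, then $\alpha^*(\Gamma_u)\in B_u$. Thus $\alpha^*$ permutes $G_u$, and $\alpha^{-1}$ is an arrow.

(V1): Let $x\in G_u$ with $x^\circ\in v$. If $v=u$, then $x\in B_u$ and we take the identity. Otherwise, choose $x'$ with $xR^*x'$ and $x'^\circ=T_v$. By Lemma 4.2, $x'R^*x$. By (∗) and saturation, some injection $f\colon Y_u\to Y_v$ satisfies $f^*(\Gamma_v)=x'$. This is an arrow, and $f^*$ maps $G_v$ onto $G(x')$. Thus $x=f^*(y)$ for some $y\in G_v$. As $y^\circ=x^\circ\in v$, we have $y\in B_v$.

(V2): If $f^*(y)=g^*(z)$, then $y^\circ=z^\circ$, so $f$ and $g$ have the same codomain $v$. If $v=u$, take $\alpha:=gf^{-1}$. Otherwise, the structures $(Y_v,y,f(a))_{a\in Y_u}$ and $(Y_v,z,g(a))_{a\in Y_u}$ are special and, by (∗), elementarily equivalent. An isomorphism $\alpha$ between them satisfies $g=\alpha f$ and $\alpha^*(z)=y$. It is an arrow, because $\alpha^*$ maps $G(z)=G_v$ onto $G(y)=G_v$. ∎

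**Theorem 4.4 (Completeness).** *If every virtual frame over $F$ is realizable on $F$, then $\mathbf{ML}F=\mathbf{ML}_0F$.*

**Proof.** Let $A\notin\mathbf{ML}_0F$ be a sentence, and choose $\Gamma\ni\neg A$. Realize the cluster $u$ of $\Gamma$ on a cone $F_r$. Take the domains (3.1) with $X_v:=Y_v$, and let $P(\bar a)$ hold at $w$ iff $P(|\bar a|_w)\in b_w$.

By induction, $\varphi(\bar a)$ holds at $w$ iff $\varphi(|\bar a|_w)\in b_w$. The step for $\exists$ uses that $b_w$ is Henkin and that the value map is onto. For $\Box$, note that $\varphi(|\bar a|_{w'})\in b_{w'}$ iff $\varphi(|\bar a|_w)\in\pi_w(w')$, and that $\pi_w$ maps $R(w)$ onto $R(b_w)$.

Some $w$ has $\pi_r(w)=\Gamma_u$. Then $b_w^\circ=\Gamma$, so $A$ fails at $w$. ∎

## 5 Failure of axiomatizations of bounded width

Throughout this section, fix $n\geqslant2$.

### 5.1 Coding individuals by shares

For each $k$-ary letter $P$, fix a separate $kn$-ary letter $P^\sharp$. Obtain $A^\sharp$ from $A$ by replacing every variable with an $n$-tuple of variables and every $P$ with $P^\sharp$. Passing from domains $D_w$ to $D_w^n$ shows that
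$$A\in\mathbf{ML}F\ \Longrightarrow\ A^\sharp\in\mathbf{ML}F.\tag{5.1}$$

Let $M$ be a model with an element $e$ common to all its domains $D_w$. A *cover* of $M$ is a model $M^\sharp$ over the same frame, whose domains $S_w$ all contain an element $*$. It comes with a function $c$, defined on the $n$-element subsets of $\bigcup_wS_w\setminus\{*\}$, that satisfies two conditions.

**(S1)** If $Y\subseteq S_w$, then $c(Y)\in D_w$.

**(S2)** Let $Z\subseteq S_w\setminus\{*\}$ be finite, and let $g$ map the $(n-1)$-element subsets of $Z$ to $D_w$. Then some $s\in S_w\setminus(Z\cup\{*\})$ satisfies $c(Y\cup\{s\})=g(Y)$ for all such subsets $Y$.

For an $n$-tuple $\bar s$, put $c(\bar s):=c(\{s_1,\dots,s_n\})$ if its entries are distinct and different from $*$. Otherwise put $c(\bar s):=e$. The atom $P^\sharp(\bar s_1,\dots,\bar s_k)$ holds at $w$ iff $P(c(\bar s_1),\dots,c(\bar s_k))$ holds at $w$ in $M$. All other letters are empty. By (S1) and (S2), $S_w$ is infinite and $c$ maps $S_w^n$ onto $D_w$.

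Covers exist. Start with $S_w=\{*\}$ and repeat the following step $\omega$ times. For all current $w,Z,g$, add a fresh $s$ to every $S_{w'}$ with $wR^*w'$, and define $c(Y\cup\{s\})$ as (S2) demands. Give all other new $n$-element sets the value $e$. Condition (S1) is preserved because the domains of $M$ expand.

The *pattern* of a tuple records which entries are equal and which are $*$. Its *blocks* are its classes of equal entries other than $*$.

**Lemma 5.1 (Decoding).** *For every formula $\varphi(\bar x)$ and pattern $\tau$, there is a formula $\varphi_\tau$ whose free variables are among $y_0$ and the variables $y_Y$, for $n$-element sets $Y$ of blocks, with the following properties.*

1. *For every $M$, every cover $M^\sharp$, and every tuple $\bar s$ from $S_w$ of pattern $\tau$, the formula $\varphi(\bar s)$ holds at $w$ in $M^\sharp$ iff $\varphi_\tau$ holds at $w$ in $M$ under $y_0\mapsto e$, $y_Y\mapsto c(Y)$.*
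2. *If $\varphi\in\mathbf{ML}F$, then $\varphi_\tau\in\mathbf{ML}F$.*

*Hence, if all formulas of $\mathbf{ML}F$ are true in $M$, they are true in $M^\sharp$.*

**Proof.** (1): Atoms are translated by the definition of a cover, and the translation commutes with $\bot$, $\to$ and $\Box$. The formula $(\exists x\,\psi)_\tau$ is a disjunction over the extensions $\tau'$ of $\tau$ to $x$. If $\tau'$ identifies $x$ with $*$ or with an old block, the disjunct is $\psi_{\tau'}$. If $x$ forms a new block, the disjunct is $\exists\bar y\,\psi_{\tau'}$, where $\bar y$ lists the variables $y_Y$ with $Y$ containing that block. This is correct by (S1) and (S2).

(2): Take a model over a cone $F_w$, and values in $D_w$ for $y_0$ and the $y_Y$. Form a cover, with $e$ the value of $y_0$. Applying (S2) once for each block gives a tuple $\bar s$ of pattern $\tau$ whose codes $c(Y)$ are the given values. As $\varphi(\bar s)$ holds at $w$ in the cover, (1) shows that $\varphi_\tau$ holds at $w$. ∎

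### 5.2 Describing a finite virtual frame

Let $V$ be a finite virtual frame. We may assume that the sets $B_v$ are disjoint. Let $X_v$ be the set of arrows with codomain $v$, with arrows acting by composition.

Every realization gives a model with the domains (3.1), which we call its *standard model*. It has a unary letter $Q_y$ for each $y\in\bigcup_vB_v$ and a binary letter $P_f$ for each arrow $f$. At a world $w$:

- $Q_y(a)$ holds iff $|a|_w$ is an automorphism $\alpha$ of $u_w$ with $\alpha^*(b_w)=y$;
- $P_f(a,a')$ holds iff $|a'|_w$ is an automorphism $\alpha$ of $u_w$ and $|a|_w=\alpha f$.

All other letters are empty.

**Lemma 5.2 (Invariance).** *Let $w,w'$ be worlds of two standard models, with $u_w=u_{w'}$. Let $\alpha$ be an automorphism of this object with $\alpha^*(b_{w'})=b_w$. If $|\bar a'|_{w'}=\alpha|\bar a|_w$, then $\bar a$ at $w$ and $\bar a'$ at $w'$ satisfy the same formulas.*

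**Proof.** The hypothesis is symmetric, and we use induction on formulas. Atoms are immediate. The step for $\exists$ holds because the value maps are onto.

For $\Box$, let $wRt$. Since $\pi_w$ and $\alpha^*\pi_{w'}$ are p-morphisms sending $w$ and $w'$ to $b_w$, there is $t'\in R(w')$ with
$$f_{wt}^*(b_t)=(f_{w't'}\alpha)^*(b_{t'}).$$
By (V2), some automorphism $\beta$ satisfies $f_{w't'}\alpha=\beta f_{wt}$ and $\beta^*(b_{t'})=b_t$. Then $|\bar a'|_{t'}=\beta|\bar a|_t$, and the induction hypothesis applies. ∎

In an arbitrary model, call $a$ an *anchor for $v$* at $w$ if $Q_y(a)$ holds at $w$ for some $y\in B_v$. Consider the following conditions.

**(A1)** Every world has an anchor. At each world, an element satisfies at most one $Q_y$, and a pair satisfies at most one $P_f$.

**(A2)** If $a$ is an anchor for $u$ at $w$, if $wR^*w'$, and if $a'$ is an anchor for $v$ at $w'$, then $P_f(a,a')$ holds at $w'$ for some $f\colon u\to v$.

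**(A3)** Let $a,a',a''$ be anchors at $w,w',w''$, where $wR^*w'R^*w''$. If $P_f(a,a')$ holds at $w'$ and $P_g(a',a'')$ holds at $w''$, then $P_{gf}(a,a'')$ holds at $w''$.

**(A4)** Let $a$ be an anchor for $u$ at $w$. For $w'\in R^*(w)$, take an anchor $a'$ at $w'$, and $f,y$ such that $P_f(a,a')$ and $Q_y(a')$ hold at $w'$. Then $f^*(y)$ does not depend on $a'$, and $w'\mapsto f^*(y)$ is a p-morphism from the cone of $w$ to $G_u$.

Standard models satisfy these conditions. For (A1) and (A2), this is immediate. For (A3), let $|a'|_{w'}=\alpha$ and $|a''|_{w''}=\beta$. Then $|a|_{w''}=f_{w'w''}\alpha f=\beta gf$. In (A4), the map is $|a|_w^*\circ\pi_w$.

Since $V$ is finite, the conditions can be written as a modal sentence $\Theta$, using $\Box^*$ for "at every reachable world". For (A4), let $\mathit{At}_z(x)$ be the disjunction of the formulas $\exists x'\,(P_f(x,x')\wedge Q_y(x'))$ over all $f\colon u\to v$ and $y\in B_v$ with $f^*(y)=z$. We then say that exactly one $\mathit{At}_z(x)$ holds, and that
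$$\mathit{At}_z(x)\to\Box\bigvee_{zRz'}\mathit{At}_{z'}(x)\wedge\bigwedge_{zRz'}\Diamond\mathit{At}_{z'}(x).$$
The conditions quantify only universally over $R^*$. So $\Theta$ is true in every model satisfying them, whatever its frame. Conversely, if $\Theta$ holds at $w$ in a model over $F$, the conditions hold on $F_w$.

**Lemma 5.3.** *If $u$ is not realizable on $F$, then the sentence $C_u:=\neg\bigl(\Theta\wedge\exists x\bigvee_{y\in B_u}Q_y(x)\bigr)$ belongs to $\mathbf{ML}F$.*

**Proof.** Suppose that $C_u$ fails at a world $r$ of a model over $F$. Choose an anchor $a_w$ at each $w\in F_r$, with $a_r$ an anchor for $u$. Define $u_w$ and $b_w$ by the letter $Q_y$ that $a_w$ satisfies at $w$. Define $f_{ww'}$ by the letter $P_f$ that $(a_w,a_{w'})$ satisfies at $w'$. By (A3), these arrows compose correctly. Each $f_{ww}$ is an invertible idempotent, hence an identity. By (A4), we have a realization of $u$. ∎

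### 5.3 Concealing an unrealizable object

**Theorem 5.4 (Concealment).** *Suppose that some finite virtual frame over $F$ is not realizable on $F$. Then, for every $n\geqslant2$, there is a model $H$ such that $\operatorname{Log}H$ contains all formulas of $\mathbf{ML}F$ of width less than $n$, but not all of $\mathbf{ML}F$. Hence $\mathbf{ML}F$ has no axiomatization of bounded width.*

**Proof.** Let $u$ be a $<$-maximal unrealizable object.

*The frame.* Consider the pairs $(p,y)$, where $p$ is a possibly empty path of non-invertible arrows from $u$ to some $v$, and $y\in B_v$. Write $\hat q$ for the composite of a path $q$. Put
$$(p,y)\,R\,(pq,y')\iff y\,R\,\hat q^*(y')\text{ in }G_v.$$
Fix a pair $r$ with empty path, and let $E$ be its cone.

Assign to $(p,y)$ the object $v$ and the point $y$. Assign $\hat q$ to a pair of worlds $(p,y),(pq,y')$. This is a realization on $E$. Indeed, the maps $\pi_w$ preserve $R$ by definition. They lift $R$-steps because each $\hat q^*$ does, and because, by (V1), every point of a frame $G_v$ is either a root or $g^*(y')$ for a non-invertible $g$ and a root $y'$.

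Let $E^0$ consist of the worlds with empty path, and let $E^+:=E\setminus E^0$. The set $E^+$ is closed under $R$. The p-morphism $\pi:=\pi_r$ maps $E^0$ bijectively onto $B_u$. By (V2), it maps $E^+$ onto $G_u\setminus B_u$.

Let $N$ be the standard model over $E$, and let $e:=(r,\mathrm{id}_u)$. Lemma 5.2 has two consequences.

(a) *Worlds with the same image under $\pi$ satisfy the same formulas with parameter $e$.* Indeed, $|e|_w=f_{rw}$, and (V2) supplies the required automorphism.

(b) *All formulas of $\mathbf{ML}F$ are true at every $w\in E^+$.* Since $u_w>u$, the object $u_w$ has a realization on a cone $F_t$. Choose $t'$ in this cone with $\pi_t(t')=b_w$. By (V2), $f_{tt'}$ is an automorphism. Now Lemma 5.2 matches $w$ with the world $t'$ of a model over $F_t$.

*The model.* Define $H$ over $E$ as follows. On $E^+$, it is a cover of the restriction of $N$ to $E^+$, with distinguished element $e$. At $w\in E^0$, its domain is $\{*\}$, and $P^\sharp(*,\dots,*)$ holds iff $P(e,\dots,e)$ holds at $w$ in $N$. Other letters are empty.

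Let $N^-$ be $N$ with its domains on $E^0$ cut down to $\{e\}$. Since $e$ is an anchor throughout $E^0$, the model $N^-$ still satisfies (A1)–(A4). Thus $C_u$ fails at $r$ in $N^-$.

At each world, $c$ maps the $n$-tuples of $H$ onto the domain of $N^-$. By induction, a sentence $A^\sharp$ therefore holds in $H$ exactly where $A$ holds in $N^-$. So $C_u^\sharp$ fails at $r$ in $H$. By Lemma 5.3 and (5.1), $C_u^\sharp\in\mathbf{ML}F$.

*Formulas of small width.* Let $A\in\mathbf{ML}F$ have width less than $n$, and let $A'$ be a substitution instance of $A$. By (b) and Lemma 5.1, $A'$ is true on $E^+$.

At a world of $E^0$, all parameters take the value $*$. Let $\psi_P(\bar x)$ be the formula substituted for $P$, with its parameters set to $*$. Suppose that $\bar s$ has fewer than $n$ distinct entries. We claim that the truth of $\psi_P(\bar s)$ at $w$ depends only on $\pi(w)$ and the pattern of $\bar s$. On $E^0$, this is trivial. On $E^+$, there are no $n$-element sets of blocks, so the claim follows from Lemma 5.1(1) and (a).

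Define a model $H'$ over $G_u$, with domain $\{*\}$ on $B_u$ and $\{*\}\cup\omega$ elsewhere. Let $P(\bar t)$ hold at $\pi(w)$ iff $\bar t$ has fewer than $n$ distinct entries and $\psi_P(\bar s)$ holds at $w$ for tuples $\bar s$ with the pattern of $\bar t$.

Let $C$ be a subformula of $A$, and $C'$ its substitution instance. By induction, $C'(\bar s)$ holds at $w$ in $H$ iff $C(\bar t)$ holds at $\pi(w)$ in $H'$, whenever $\bar s$ and $\bar t$ have the same pattern. The atomic case uses the bound on width. The case of $\exists$ uses that the two domains are both $\{*\}$ or both infinite. The case of $\Box$ uses that $\pi$ is a p-morphism.

Since $G_u\in\mathcal K(F)$, the formula $A$ is true in $H'$. Hence $A'$ is true on $E^0$, and $A\in\operatorname{Log}H$. ∎

## 6 Reduction to small virtual frames

Call a cone of $F$ *maximal* if it is not a p-morphic image of a larger cone of $F$. Every cone is an image of a maximal one, and realizations pull back along surjective p-morphisms.

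Let $P$ be a finite poset with a least element. Write $P_{<z}:=\{x:x<z\}$ and ${\downarrow}z:=\{x:x\leqslant z\}$. A subset of $P$ is *connected* if its comparability graph is. Borrowing a term from topology, we call $P$ *unicoherent* if, for every $z$, the intersection of any two connected up-sets of $P_{<z}$ is empty or connected.

**Lemma 6.1.** *Suppose that the poset $P$ of clusters of a maximal cone $E$ is not unicoherent. Then some virtual frame over $F$ with at most $2|W|^2$ arrows is not realizable on $F$.*

**Proof.** Let $A,B$ be connected up-sets of $P_{<z}$ with $A\cap B=X\sqcup Y$, where $X,Y$ are non-empty up-sets of $P_{<z}$. Put $U:=A\cup B$. For $x\leqslant y$ in $U$, define $\varepsilon(x,y)\in\mathbb Z_2$ to be $1$ iff $x\notin B$ and $y\in X$. Then
$$\varepsilon(x,y')=\varepsilon(x,y)+\varepsilon(y,y')\qquad(x\leqslant y\leqslant y'\text{ in }U).$$
This is immediate in each of the cases $x\in B$; $y\notin B$; and $x\notin B$, $y\in B$.

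Take $P$ as the set of objects. For $x\in U\cup\{z\}$, let the set of arrows $x\to z$ be $\mathbb Z_2$. For all other pairs $x\leqslant y$, let there be one arrow $x\to y$. Automorphisms of $z$ act by addition. For $x\leqslant y$ in $U$, the composite of $x\to y$ with $t\colon y\to z$ is $t+\varepsilon(x,y)$. All other composites are forced, and the displayed identity gives associativity.

Let $G_x$ be the cone of $E$ generated by $x$, and let every $f^*$ be the inclusion. This is a virtual frame over $F$.

Suppose that the least object has a realization on a cone $F_r$. By maximality, $\pi_r\colon F_r\to E$ is an isomorphism. Identify the two frames along it. Then $u_w$ is the cluster of $w$.

Choose one world in each cluster. For $x\in U$, let $t(x)\in\mathbb Z_2$ be the arrow assigned to the chosen worlds of $x$ and $z$. Then $t(x)=t(y)+\varepsilon(x,y)$ whenever $x\leqslant y$ in $U$. By connectedness, $t$ is constant on $B$, and $t+\mathbf 1_X$ is constant on $A$. These statements are incompatible on $X\sqcup Y$. ∎

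**Lemma 6.2.** *If $P$ is unicoherent, the immediate predecessors of each point can be listed as $z_1,\dots,z_m$ so that, for every $i>1$, the set ${\downarrow}z_i\cap({\downarrow}z_1\cup\dots\cup{\downarrow}z_{i-1})$ has a greatest element.*

**Proof.** See Appendix A. ∎

For $k\geqslant1$, put $c_0:=1$, $c_{i+1}:=k!\,(k^2c_i)!$ and $\nu(k):=2k^3c_k$.

**Theorem 6.3 (Finite test).** *If every virtual frame over $F$ with at most $\nu(|W|)$ arrows is realizable on $F$, then every virtual frame over $F$ is.*

**Proof.** Put $k:=|W|$, and let $u$ be an object of a virtual frame $V$ over $F$. Discard the objects that receive no arrow from $u$. By (V2), at most $|G_u|\leqslant k$ objects remain. Also by (V2), $\operatorname{Aut}(v')$ has at most $k$ orbits on each set $\operatorname{Hom}(v,v')$.

*A finite quotient.* Define normal subgroups $K_v\trianglelefteq\operatorname{Aut}(v)$ by downward recursion on $<$. An automorphism $\alpha$ belongs to $K_v$ iff $\alpha^*=\mathrm{id}$ and
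$$K_{v'}\,g\alpha=K_{v'}\,g\quad\text{for all }g\colon v\to v'\text{ with }v'>v.$$
Suppose that all these $K_{v'}$ have index at most $c_i$. Then there are at most $k^2c_i$ classes $K_{v'}g$. As $K_v$ is the kernel of the actions on these classes and on $G_v$, its index is at most $c_{i+1}$. Hence all indices are at most $c_k$.

Identify each arrow $f$ with codomain $v$ with all members of $K_vf$. By the definition and normality of the groups $K_v$, this respects composition and the maps $f^*$. The quotient $\bar V$ is a virtual frame over $F$ with at most $k^3c_k$ arrows. So $u$ has a realization in $\bar V$ on a maximal cone, with arrows $\bar f_{ww'}$.

*Lifting.* It remains to choose $f_{ww'}\in\bar f_{ww'}$ functorially, since any such choice leaves the maps $\pi_w$ unchanged. Choose one world in each cluster. By Lemma 6.1, the chosen worlds form a unicoherent poset $P$.

We define the arrows $f_{xz}$, for $x\leqslant z$ in $P$, by recursion on $z$. Put $f_{zz}:=\mathrm{id}$, and list the immediate predecessors $z_1,\dots,z_m$ of $z$ as in Lemma 6.2. At step $i$, we choose $f_{z_iz}$ and put $f_{xz}:=f_{z_iz}f_{xz_i}$ for all $x\leqslant z_i$. The first choice is arbitrary.

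For $i>1$, let $t$ be the greatest point below $z_i$ for which $f_{tz}$ is already defined. Take any $g\in\bar f_{z_iz}$. Both $gf_{tz_i}$ and $f_{tz}$ belong to $\bar f_{tz}$. Hence $\kappa gf_{tz_i}=f_{tz}$ for some $\kappa\in K_{u_z}$. Choose $f_{z_iz}:=\kappa g$. The new definition agrees with the old one at $t$, and therefore at every point below $t$. Thus the arrows on $P$ are well defined and functorial.

Lastly, for a world $w$ in the cluster of $x\in P$, choose an automorphism $g_w\in\bar f_{xw}$. If $w'$ lies in the cluster of $x'\geqslant x$, put $f_{ww'}:=g_{w'}f_{xx'}g_w^{-1}$. This realizes $u$ in $V$. ∎

Theorems 4.4, 5.4 and 6.3 prove the equivalence of (1)–(5) in Theorem 1.1.

## 7 Superintuitionistic logics

Let $F$ be a poset. We transfer the results using a translation of modal formulas into intuitionistic ones.

Fix intuitionistic sentences $r_1,\dots,r_h$, and put $r_0:=\bot$. For each letter $P$ and each $j\in\{1,\dots,h\}$, fix a letter $P_j$ of the same arity. Define
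$$\begin{gathered}
P(\bar x)^j:=P_j(\bar x)\vee r_{j-1},\qquad \bot^j:=r_{j-1},\qquad(\varphi\to\psi)^j:=\varphi^j\to\psi^j,\\
(\exists x\,\varphi)^j:=\exists x\,\varphi^j,\qquad(\Box\varphi)^j:=r_{j-1}\vee\bigwedge_{1\leqslant i\leqslant j}(r_i\to\varphi^i).
\end{gathered}$$
By induction, $r_{j-1}\to\varphi^j$ is intuitionistically valid. Let $\mathit{Ax}(A)$ be the conjunction of $r_h$, the formulas $r_{j-1}\to r_j$, and the sentences
$$r_j\to\forall\bar x\,\bigl(\varphi^j\vee(\varphi^j\to r_{j-1})\bigr),$$
for all $j$ and all subformulas $\varphi(\bar x)$ of $A$.

**Lemma 7.1.** *Let $\mathit{Ax}(A)$ be true in an intuitionistic model $K$. Let $\rho(w)$ be the least $j$ with $w\Vdash r_j$. Define a modal model $K^{\mathrm m}$, with the frame and domains of $K$, by letting $P(\bar a)$ hold at $w$ iff $w\Vdash P_{\rho(w)}(\bar a)$. Then, for every subformula $\varphi$ of $A$,*
$$K^{\mathrm m},w\models\varphi(\bar a)\iff K,w\Vdash\varphi^{\rho(w)}(\bar a).$$

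**Proof.** Use induction on $\varphi$, with $j:=\rho(w)$. Atoms, $\bot$ and $\exists$ are immediate.

If $w\nVdash\varphi^j$, then $\mathit{Ax}(A)$ gives $w\Vdash\varphi^j\to r_{j-1}$, and hence $w\Vdash\varphi^j\to\psi^j$. So implication behaves classically at $w$.

Lastly, a world $w'$ forces $\varphi^i$ automatically when $\rho(w')<i$. Therefore $w\Vdash(\Box\varphi)^j$ iff $w'\Vdash\varphi^{\rho(w')}$ for all $w'\geqslant w$. ∎

**Theorem 7.2.** *If $\mathbf{ML}F=\mathbf{ML}_0F$, then $\mathbf{IL}F=\mathbf{IL}_0F$.*

**Proof.** We first show that, for every intuitionistic formula $\varphi(\bar x)$ and sentence $\psi$, the logic $\mathbf{IL}_0F$ proves
$$\bigl(\forall\bar x\,(\varphi\vee(\varphi\to\psi))\to\psi\bigr)\to\psi.\tag{7.1}$$
For $\xi:=\varphi\vee(\varphi\to\psi)$, both $\psi\to\xi$ and $(\xi\to\psi)\to\psi$ are provable. These two properties pass from $\xi$ to $\forall x\,\xi$. For the first, this is clear. For the second, assume $\forall x\,\xi\to\psi$. Then $\psi\leftrightarrow\forall x\,\xi$, so $\forall x\,((\xi\to\psi)\to\psi)$ gives the premise of $\mathit{Cas}$ for $\xi$. We obtain $\forall x\,\xi$, and hence $\psi$. Iteration proves (7.1).

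Let $K$ be a rooted intuitionistic model in which all of $\mathbf{IL}_0F$ is true. It suffices to show that all of $\mathbf{IL}F$ is true in $K$.

By Proposition 2.1, identifying the worlds that force the same sentences gives a finite poset. Let $h$ be the depth of its root. Let $r_j$ be a sentence defining the points of depth at most $j$, and put $P_j:=P$.

Suppose that the image of $w$ has depth $j$. By (7.1) with $\psi:=r_{j-1}$, some $w'\geqslant w$ forces $\forall\bar x\,(\varphi\vee(\varphi\to r_{j-1}))$ but not $r_{j-1}$. Then $w$ and $w'$ have the same image, so $w$ forces this sentence too. It follows that every $\mathit{Ax}(A)$ is true in $K$. Thus Lemma 7.1 applies to all modal formulas, with $K^{\mathrm m}=K$.

We check that $K$, read as a modal model, satisfies $\mathbf{ML}_0F$. Fix $w$. Identify the worlds above $w$ that force the same formulas with parameters in $D_w$. By Proposition 2.1, this is a p-morphism onto a member of $\mathcal K(F)$. By Lemma 7.1, modal formulas with parameters in $D_w$ are constant on its fibres. Hence all instances of $\Lambda F$ hold at $w$.

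For an instance of $\mathit{Fin}$ whose antecedent $p$ holds at $w$, choose $w_1\geqslant w$ satisfying $p$ with $\rho(w_1)$ least. All $p$-worlds above $w_1$ have the same value of $\rho$. By Lemma 7.1 and persistence, any modal formula true at one of them remains true at the later ones. So $w_1$ witnesses the consequent.

Thus $\mathbf{ML}F=\mathbf{ML}_0F$ is true in $K$. If $A\in\mathbf{IL}F$, then $T(A)$ is true in $K$, and hence so is $A$. ∎

**Theorem 7.3.** *If some finite virtual frame over $F$ is not realizable on $F$, then $\mathbf{IL}F$ has no axiomatization of bounded width.*

**Proof.** Take $H$ and $A:=C_u^\sharp$ from the proof of Theorem 5.4. All the frames $G_v$ are now posets, so $E$ is a tree of paths under the prefix order. Hence $L:=\{C:T(C)\in\operatorname{Log}H\}$ is a superintuitionistic logic. It contains every formula of $\mathbf{IL}F$ of width less than $n$.

Number the objects by $1,\dots,h$, decreasingly along $<$. Let $\rho(w)$ be the number of $u_w$. Then $\rho$ strictly decreases along $E$. It is definable in $H$, since $u_w=v$ iff $(\exists x\bigvee_{y\in B_v}Q_y(x))^\sharp$ holds at $w$.

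Take the $r_j$ and $P_j$ to be fresh letters, and put
$$A^{\mathrm i}:=\mathit{Ax}(A)\to\bigwedge_{j}(r_j\to A^j).$$
Since $A\in\mathbf{ML}F$, Lemma 7.1 and the validity of $r_{j-1}\to A^j$ give $A^{\mathrm i}\in\mathbf{IL}F$.

Define an intuitionistic model $K$ with the frame and domains of $H$. Let $r_j$ hold at $w$ iff $\rho(w)\leqslant j$. Let $P_j(\bar a)$ hold at $w$ iff $\rho(w)<j$, or $\rho(w)=j$ and $P(\bar a)$ holds at $w$ in $H$. These relations persist, and they are modally definable in $H$.

Every world strictly above a world forcing $r_j$ forces $r_{j-1}$. So $\mathit{Ax}(A)$ is true in $K$. Moreover, $K^{\mathrm m}$ agrees with $H$ on the letters of $A$. By Lemma 7.1, $A^{\mathrm i}$ fails at the root of $K$. Hence a substitution instance of $T(A^{\mathrm i})$ fails in $H$, and $A^{\mathrm i}\notin L$. As $n$ was arbitrary, the claim follows. ∎

This completes the proof of Theorem 1.1.

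## 8 Trees

A *tree* is a rooted poset in which the predecessors of each point form a chain. We call immediate successors *children*. We use the following observation.

> (†) If a finite tree maps p-morphically onto a poset with root $b$, then some point $y$ of the tree satisfies $d(y)\geqslant d(b)$ and $n_i(y)\geqslant n_i(b)$ for all $i$.

Indeed, take a maximal preimage $y$ of $b$. Every child of $b$ is the image of a child of $y$, and p-morphisms do not increase depth.

**Proof of Theorem 1.2.** By Theorem 1.1, it suffices to show that (T) is equivalent to condition (4).

*Sufficiency.* Assume (T), and take a virtual frame over $F$. Write $b_u$ for the root of $G_u$.

By (V1) and (V2), each point of $G_u$ is $f^*(b_v)$ for a unique object $v$. The maps $f^*$ preserve this object, and it strictly increases along the order of $G_u$. So each $f^*$ is strictly monotone, and therefore preserves depth.

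We show, by induction on $d(x)$, that $u$ has a realization on $F_x$ with $u_x=u$ whenever $d(b_u)\leqslant d(x)$. It suffices to assign to each child $x_l$ of $x$ an arrow $g_l\colon u\to v_l$ such that:

- $d(b_{v_l})\leqslant d(x_l)$;
- the cones of the points $g_l^*(b_{v_l})$ cover $G_u\setminus\{b_u\}$.

For then we realize each $v_l$ on $F_{x_l}$, and put $f_{xw}:=f_{x_lw}g_l$ for $w\geqslant x_l$. Children that are not needed for the covering can be given an arrow representing a maximal point of $G_u$.

If $d(b_u)<d(x)$, give the identity arrow to a deepest child. If $d(b_u)=d(x)$, then (†) and (T) give $n_i(b_u)\leqslant n_i(x)$ for all $i<d(x)$. Sort the children of $b_u$ and of $x$ by decreasing depth. This matches each child of $b_u$ with its own child of $x$ of at least the same depth. Choose arrows representing the children of $b_u$ accordingly.

*Necessity.* Suppose that $i<j=d(x)\leqslant d(y)$ and $m:=n_i(y)>n_i(x)$. We build a category as in Example 3.1. Its objects are the points of $F$ of depth at least $j$, in their order, followed by a new chain $c_{j-1}<\dots<c_1$. There is one arrow from each object to each object above or equal to it, with one exception. If $d(z)=j$, there are $m$ arrows $z\to c_i$, and every composite $z\to c_l\to c_i$ with $l>i$ is the first of them.

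This virtual frame is over $F$.

- The frames $G_{c_l}$ are chains.
- If $d(z)>j$, then $G_z$ is the image of $F_z$ under the map sending each point of depth $l<j$ to $c_l$.
- If $d(z)=j$, then $G_z$ is a poset $J$ whose root has one child of depth $j-1$ and $m-1$ further children of depth $i$, all with chains as cones. To map $F_y$ onto $J$, collapse the subtrees of $m$ suitable children of $y$ onto these chains by depth, and send the remaining subtrees to the maximal point of the first chain.

Let $o$ be the root of $F$, and suppose that the object $o$ is realizable. Since $G_o$ has the depth of $F$, the realization is on all of $F$. The frames $F$ and $G_o$ have equally many points of depth at least $j$. As $\pi_o$ is onto and does not increase depth, it maps the former points bijectively onto the latter. Hence $\pi_o(x)$ has depth $j$, and $\pi_x$ maps $F_x$ onto $J$. The only point of $F_x$ of depth at least $j$ is $x$. So (†) gives $n_i(x)\geqslant m$, a contradiction. ∎

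**Remark 8.1.** Suppose that all leaves are on one level and that branching is constant on each level. Then (T) says that branching does not decrease towards the leaves. Uniformity on each level is thus not sufficient by itself. The five-point tree with two branches of equal length is a counterexample, and the argument of Example 1.3 applies to it unchanged. We know [Skv04] only from its abstract, and have not compared its definition of levelwise uniform trees with (T). No result of that paper is used here.

## 9 Conclusion

For a finite frame with expanding domains, there is only one candidate for a finite axiomatization, up to equivalence. If $\mathbf{ML}_0F$ or $\mathbf{IL}_0F$ is incomplete for $F$, no set of axioms of bounded width repairs it. The proofs exhibit two sources of failure: branching that becomes visible only when new individuals appear, and identifications of individuals that cannot be made consistently along different paths.

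**Open problems.** Our decision procedure has a non-elementary bound, and the exact complexity of the problem is open. So is an explicit criterion, in the style of Theorem 1.2, for arbitrary finite posets; for rooted posets, Lemma 6.1 shows that unicoherence is necessary. Lastly, Section 4 duplicates individuals, and (3.1) represents one value by several individuals. Languages with equality as identity, as in [Shk26], therefore need a separate argument.

## Appendix A. Proof of Lemma 6.2

For $a<z$, put $U_a:=\{x:a\leqslant x<z\}$. This is a connected up-set of $P_{<z}$.

First, every ${\downarrow}z$ is a lattice. Otherwise, take a minimal counterexample $z$. As $P$ has a least element, some $a,b<z$ have no join in ${\downarrow}z$. Then $U_a\cap U_b$ has at least two minimal elements. Each $x\in U_a\cap U_b$ lies above exactly one of them, since ${\downarrow}x$ is a lattice. So $U_a\cap U_b$ is disconnected, contrary to unicoherence.

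Now fix $z$, and apply Proposition 2.3 to the sets ${\downarrow}z_i$. Points $a,b<z$ are adjacent iff $U_a\cap U_b\ne\varnothing$.

Suppose that $a_1,\dots,a_l$ is a chordless cycle with $l\geqslant4$. Then $U_{a_2}\cup\dots\cup U_{a_l}$ is connected. Its intersection with $U_{a_1}$ is the disjoint union of the non-empty up-sets $U_{a_1}\cap U_{a_2}$ and $U_{a_1}\cap U_{a_l}$. This contradicts unicoherence.

Suppose that $a_1,\dots,a_l$ is a minimal clique contained in no ${\downarrow}z_i$. Then $l\geqslant3$, and the join $c$ of $a_3,\dots,a_l$ in ${\downarrow}z$ is below $z$ and different from it. The sets $U_{a_1},U_{a_2},U_c$ meet pairwise but have no common point. Hence $U_{a_2}\cup U_c$ is connected, while its intersection with $U_{a_1}$ is disconnected. This is again a contradiction.

By Proposition 2.3, there is a listing in which each set in the statement of the lemma equals ${\downarrow}z_i\cap{\downarrow}z_j$ for some $j<i$. Its greatest element is the meet of $z_i$ and $z_j$ in ${\downarrow}z$. ∎
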